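\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Mon}{\mathfrak C}
\newcommand{\U}{\mathcal U}
\newcommand{\Sii}{\Sigma^{\mathtt{in}}}
\newcommand{\Pii}{\Pi^{\mathtt{in}}}

\title{Martin's Conjecture for Colored Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Martin's model-theoretic conjecture, in the strong form proposed by Wagner, for all complete first-order theories of trees with countably many unary predicates. This solves a problem of Pillay and Tanovi\'c. The proof gives a criterion that decides whether such a theory has finitely many, $\aleph_0$, or $2^{\aleph_0}$ countable models, and it describes the models in the first two cases.
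\end{abstract}

\maketitle

Vaught's conjecture \cite{Vau61} says that a complete first-order theory $T$ in a countable language has either countably many or continuum many countable models. Martin proposed an explanation for it: when there are few models, each should be determined by finitary statements about where the complete types are realized. To make this precise, let $L_1(T)$ be obtained from the first-order formulas and the conjunctions $\bigwedge p(\bar x)$, for $p\in S_n(T)$, by closing under finite Boolean combinations and quantifiers. \emph{Martin's conjecture} says that if $T$ has fewer than $2^{\aleph_0}$ countable models, then any two $L_1(T)$-equivalent countable models are isomorphic. Wagner's \emph{strong form} \cite{Wag82} adds that otherwise $T$ has $2^{\aleph_0}$ pairwise $L_1(T)$-inequivalent countable models. Gao \cite{Gao01} showed that the strong form fails in general.

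Martin's conjecture was proved by Wagner \cite{Wag82} for colored linear orders and for one unary operation, by Bouscaren \cite{Bou84} for $\omega$-stable theories, and by Moconja and Tanovi\'c \cite{MT26} for a broad class of weakly quasi-o-minimal theories. A \emph{colored tree} is a partial order in which the predecessors of each element form a chain, expanded by countably many unary predicates. Steel \cite{Ste78} proved Vaught's conjecture for colored trees using descriptive set theory, and Wagner obtained the bound $\omega^2$ on the Scott ranks when there are few models. Martin's conjecture predicts $\omega+\omega$. In their survey, Pillay and Tanovi\'c single out colored trees as the one class for which Vaught's conjecture is known and Martin's is not, and they ask for a proof \cite[Problem 4]{PT25}. We give one.

\begin{theorem}\label{main}
Every complete theory of colored trees satisfies the strong form of Martin's conjecture.
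\end{theorem}

Our second result says on which side of the dichotomy a given theory lies. By Lemma \ref{meets} we may assume that our trees have a root and that any two nodes have a meet $x\wedge y$. For $a<b$ in a tree $M$, the \emph{segment} between them is
\[
M(a,b)=\{x: a<x\wedge b<b\}.
\]
The \emph{cones} at a node $v$ are the classes of the equivalence relation $x\wedge y>v$ on $\{x:x>v\}$. We call a structure, or its theory, \emph{categorical} if it has only finitely many $n$-types for each $n$. This includes finite and empty structures. Recall that $T$ is \emph{small} if it has only countably many types, in which case it has a countable saturated model.

\begin{definition}\label{tame}
A \emph{ladder} is an infinite family of pairwise disjoint closed intervals $[u,v]$, all on one chain, whose segments are not categorical.

Let $T$ be small, with countable saturated model $S$. For $v\in S$, let $\Theta(v)$ be the set of theories of the cones at $v$, with the Stone topology. A cone at $v$, or its theory, is \emph{flexible} if that theory is not categorical or is not isolated in $\Theta(v)$. A \emph{hub} is a node with infinitely many flexible cones.

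We call $T$ \emph{tame} if it is small, no model has a ladder, each $\Theta(v)$ has only finitely many flexible members, and $S$ has only finitely many hubs.
\end{definition}

\begin{theorem}\label{count}
Let $T$ be a complete theory of colored trees.
\begin{enumerate}
\item If $T$ is not tame, it has $2^{\aleph_0}$ pairwise $L_1(T)$-inequivalent countable models.
\item If $T$ is tame, then $L_1(T)$-equivalent countable models are isomorphic. There are finitely many countable models if there is no hub, and $\aleph_0$ otherwise.
\end{enumerate}
\end{theorem}

Theorem \ref{main} follows at once. The description of the models also gives a bound well below $\omega+\omega$.

\begin{corollary}\label{scott}
If a complete theory of colored trees has fewer than $2^{\aleph_0}$ countable models, then each of them has a $\Sii_{\omega+5}$ Scott sentence.
\end{corollary}

Here are three examples. Ehrenfeucht's dense order with an increasing sequence of named points is tame and has no hub. Placing infinitely many copies of it side by side above a root gives a tame theory with one hub. The theory of $(\omega,<)$ has a ladder. Since a linear order has no hubs, Theorem \ref{count} contains Rubin's theorem \cite{Rub74} that a theory of colored orders has finitely many or $2^{\aleph_0}$ countable models. It also proves the first-order case of Steel's theorem by first-order methods. According to \cite{PT25}, no such proof had been published.

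The strategy comes from Gonzalez and Montalb\'an's proof of the $\omega$-Vaught's conjecture for linear orders \cite{GM22}. They replace intervals by equivalent intervals of controlled Scott rank, detect the change with a sentence of low complexity, and repeat this splitting to obtain continuum many models. We use the two extreme first-order replacements, the atomic model and the saturated model, which a single type tells apart. Where splitting is impossible, we show that a tree is locally of one of these two kinds, except at its hubs (Lemma \ref{local}). The definable initial segments in that lemma are in the spirit of Rubin's analysis of colored orders. Lemma \ref{replace} is the usual composition method \cite{FV59}, and Lemma \ref{finite} uses the classical way of producing idempotent theories from Ramsey's theorem.

\section{Preliminaries on Trees and Notation}

This section fixes our conventions and collects the facts we need about cutting a tree into parts. If $X$ is definable in $M$ and $M\preceq N$, then $X^N$ is the set defined in $N$ by the same formula. We work inside a large saturated model $\Mon$. When $T$ is small, every countable model embeds elementarily into $S$, and we often regard it as an elementary submodel of $S$.

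If $T$ is not small, it has $2^{\aleph_0}$ types. Each is realized in a countable model, and each countable model realizes only countably many. So Theorem \ref{count}(1) holds for $T$. \emph{From now on $T$ is small.}

\begin{lemma}\label{meets}
It suffices to prove our results for colored trees with a root and meets.
\end{lemma}

\begin{proof}
Given a colored tree $M$, let $\widehat M$ consist of $\emptyset$ and the sets $\{z:z\le x,\ z\le y\}$ for $x,y\in M$, ordered by inclusion. This is a tree with a root, and its meet is intersection. Identify $x\in M$ with $\{z:z\le x\}$, keep its colors, and add a new color for $M$. The construction is a uniform interpretation, and being of the form $\widehat M$ is a first-order property. So it gives a bijection between the countable models of $T$ and those of a small complete theory $\widehat T$, up to isomorphism.

A complete type of $T$ determines a complete type of $\widehat T$. Conversely, let $q(\bar u)$ be a complete type of $\widehat T$. By smallness it extends to a type $q'(\bar u,\bar x)$ that is isolated over $\bar u$ and says that $\bar x$ lies in $M$ and that each $u_i$ is the root or a specified meet $x_j\wedge x_k$. Then $q(\bar u)$ holds exactly when $\bar u$ arises in this way from a realization of the $T$-type of $\bar x$. So $L_1(T)$ and $L_1(\widehat T)$ translate into each other. Finally, the interpretation replaces atomic formulas by finitary ones, which does not affect the class $\Sii_{\omega+5}$.
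\end{proof}

From here on, all trees have a root and meets, and tameness of a general $T$ means tameness of $\widehat T$. The language remains relational. A cone becomes such a tree when we add a root, which affects neither isomorphism nor $L_1$-equivalence. We do this without comment when applying our results to the theory of a cone.

A \emph{block} of $M$ is a set $X$ with a distinguished subset, its \emph{spine}, such that for each $y\notin X$ the order relation between $y$ and $x\in X$ depends only on whether $x$ is in the spine. We view a block as a structure with its order, its colors and a predicate for its spine. A cone is a block with empty spine, and $M(a,b)$ is a block with spine $\{x:a<x<b\}$. A \emph{star} at $v$ consists of $v$ and all but finitely many of the cones at $v$. It is a block with spine $\{v\}$. One example of a star is $M_{\ge v}=\{x:x\ge v\}$.

\begin{lemma}[Replacement]\label{replace}
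Let $X_i$, $i\in K$, be pairwise disjoint blocks of $M$. Form $M'$ by replacing each $X_i$ with a structure $Y_i$, the order between different blocks, and between a block and the remaining points, being dictated by the spines as in $M$.
\begin{enumerate}
\item Fix a finite sublanguage and $k\ge1$. If $(X_i,\bar x_i)$ and $(Y_i,\bar y_i)$ agree up to quantifier rank $k$ for all $i$, then so do $(M,\bar x,\bar z)$ and $(M',\bar y,\bar z)$, for every $\bar z$ outside the blocks.
\item If $Y_i\preceq X_i$ for all $i$, then $M'\preceq M$.
\item Isomorphisms $X_i\to Y_i$ combine with the identity to give an isomorphism $M\to M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), play the Ehrenfeucht--Fra\"iss\'e game separately in each block and copy all other moves. The responses preserve the spines, so they preserve the order across blocks. Part (2) follows from (1), and (3) is immediate.
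\end{proof}

We refer to the operation in (2) as \emph{shrinking}.

A \emph{piece} is a segment or a star. A segment is defined from its two endpoints, and a star from its root and one point in each omitted cone. We call these the \emph{parameters} of the piece. They meet the piece at most in its least element. Note that a piece containing a node $v$ contains a star at $v$.

A \emph{frame} is a finite set $A$ that contains the root and is closed under meets. The \emph{$A$-pieces} are the segments between consecutive elements of $A$ and, for each $a\in A$, the star at $a$ that omits exactly the cones meeting $A$. They partition $M$, and any piece with parameters in $A$ is a union of $A$-pieces. Hence every Boolean combination of pieces is a finite disjoint union of pieces. A set is \emph{thin} if it is contained in a finite union of categorical pieces of $\Mon$.

\begin{lemma}\label{pieces}
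Let $X$ be a piece of $M$ with parameters $E$.
\begin{enumerate}
\item For $E\subseteq B\subseteq M$, the types over $B$ concentrating on $X$ correspond to the types of the structure $X$ over $B\cap X$.
\item If $X$ is atomic, saturated or categorical, then so is every piece $X'\subseteq X$.
\item A thin set realizes only finitely many $n$-types over any finite set. In particular, a thin piece is categorical.
\end{enumerate}
\end{lemma}

\begin{proof}
The structure $X$ is $E$-definable, and by Lemma \ref{replace}(1) the type of a tuple in $X$ over $B\cap X$ determines its type over $B$. This proves (1), and (2) follows for saturated and categorical pieces. If $X$ is atomic and $E'$ is the set of parameters of $X'$, then every tuple from $X'$ has an isolated type over $E\cup E'$. This set meets $X'$ at most in its least element, so $X'$ is atomic.

For (3), take a frame $A$ containing the given finite set and the parameters of the categorical pieces. The thin set is covered by categorical $A$-pieces. By Lemma \ref{replace}(1), the type of a tuple over $A$ is determined by the types of its parts in these pieces.
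\end{proof}

Pieces and cones have small theories, and those of $S$ are saturated. Each can therefore be shrunk to any countable model of its theory, in particular to the atomic one. If it is not categorical, this omits a type that was realized before.

\begin{lemma}\label{stars}
No star of $S$ at a hub is categorical. If $M\preceq S$ and $v\in M$ is not a hub, then some star of $M$ at $v$ is categorical.
\end{lemma}

\begin{proof}
By saturation, $\Theta(v)$ is compact and each non-isolated member is the theory of infinitely many cones at $v$. If a star at $v$ is categorical, then its cones are categorical and have finitely many theories. So $\Theta(v)$ is finite and only the omitted cones can be flexible.

If $v$ is not a hub, then $\Theta(v)$ is discrete, hence finite, and its members are separated by sentences. So the finitely many flexible cones all meet $M$. The theory of the star omitting them specifies how many cones there are of each of finitely many categorical theories. It therefore has only one countable model.
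\end{proof}

A \emph{cut} of $M$ is a pair $(I,J)$ of one of two kinds.
\begin{itemize}
\item The sets $I<J$ are nonempty and partition $\{x:x\le c\}$ for some $c$. The \emph{neighborhoods} of the cut are the segments $M(a,b)$ with $a\in I$ and $b\in J$.
\item The set $I$ is a downward closed chain with no upper bound, and $J=\emptyset$. The \emph{neighborhoods} are the stars $M_{\ge a}$ with $a\in I$.
\end{itemize}
We pass to a \emph{smaller} neighborhood by raising $a$ and lowering $b$. The neighborhoods of a cut have empty intersection. If $v$ lies outside a neighborhood, then $M_{\ge v}$ and each cone at $v$ either contain that neighborhood or miss it. Consequently, every piece contains or misses some neighborhood of any given cut.

\begin{lemma}\label{ultra}
Every ultrafilter $\U$ on $M$ contains all stars at some node, or all neighborhoods of some cut.
\end{lemma}

\begin{proof}
The set $I=\{a:M_{\ge a}\in\U\}$ is a nonempty downward closed chain. If it has no upper bound, use $(I,\emptyset)$. If it has a maximum $v$ and no cone at $v$ is in $\U$, then all stars at $v$ are in $\U$. If it has a maximum and some cone at that node is in $\U$, pick $c$ in this cone. If it has no maximum but is bounded, let $c$ be an upper bound.

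In the last two cases let $J=\{x\le c\}\setminus I$. For $a\in I$ and $b\in J$, the cone at $a$ containing $b$ is in $\U$ and $M_{\ge b}$ is not. Their difference is $M(a,b)$.
\end{proof}

Call a neighborhood $X$ \emph{reduced} if it uses $\max I$ and $\min J$ as parameters whenever these exist, and $X\setminus X'$ is thin for every smaller neighborhood $X'$. Neighborhoods smaller than a reduced one are reduced.

\begin{lemma}\label{reduced}
If $M$ has no ladder, every cut of $M$ has a reduced neighborhood.
\end{lemma}

\begin{proof}
Suppose $I$ has no maximum. There is $a^*\in I$ such that $M(a^*,a)$ is categorical for all $a>a^*$ in $I$, since otherwise we could build a ladder inside $I$. Take the lower parameter above $a^*$. Likewise, if $J$ is nonempty and has no minimum, take an upper parameter $b^*$ such that $M(b,b^*)$ is categorical for all $b<b^*$ in $J$. Then each $X\setminus X'$ is covered by at most two of these categorical segments.
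\end{proof}

\section{Splitting the Theories that are not Tame}

Here we prove Theorem \ref{count}(1). All the models we build are elementary submodels of $S$. Since we must separate them by sentences, we cannot name the places where $S$ was changed, and the sentences have to find these places themselves.

\subsection{Splitting along a chain}

\begin{lemma}\label{ladder}
If a model of $T$ has a ladder, then $T$ has $2^{\aleph_0}$ pairwise $L_1(T)$-inequivalent countable models.
\end{lemma}

\begin{proof}
Call a complete type $q(x,y)$ \emph{wide} if it implies that $x<y$ and that the segment between them is not categorical. For each wide $q$, fix a complete type $q^+(x,y,\bar z)\supseteq q$ saying that $\bar z$ realizes a certain non-isolated type of that segment. A realization of $q$ in a model is \emph{full} if it extends there to a realization of $q^+$, and \emph{lean} otherwise. It is full if its segment is saturated and lean if its segment is atomic.

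Let $Q$ be a finite set of wide types. A \emph{$Q$-mark} is a closed interval $[x,y']$ for which there are $x<y<x'<y'$ such that $(x,y)$ and $(x',y')$ realize types in $Q$, one being full and the other lean. Let $m_Q(x,y)\le\infty$ be the supremum of the sizes of finite families of pairwise disjoint $Q$-marks inside $[x,y]$. For each $k<\omega$, the condition $m_Q(x,y)\ge k$ is an $L_1(T)$-formula.

We will take pairwise disjoint closed intervals below a node $t\in S$ and shrink their segments to atomic ones, obtaining $M\preceq S$. Call the endpoints of these intervals \emph{seams}. We claim:
\begin{itemize}
\item[($*$)] In a family of pairwise disjoint marks inside an interval $[x_0,y_0]$ of $M$, all but at most one lie below $t$ and contain a seam.
\end{itemize}
Indeed, let $[x,z]$ be a mark. Whether a point $w$ lies in one of the shrunken segments depends only on $w\wedge t$. Suppose that $x\not\le t$, or that $z\le t$ and $[x,z]$ contains no seam. Then $M(x,z)$ is contained in one shrunken segment or is equal to $S(x,z)$. By Lemma \ref{pieces}(2), the two pairs of the mark are both lean or both full, which is absurd. The only other possibility for an exception to ($*$) is $x\le t$ and $z\not\le t$. Such a mark contains $z\wedge t=y_0\wedge t$, so there is at most one.

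\medskip\noindent
\emph{Case 1: For some wide $q$, there are arbitrarily many pairwise disjoint intervals realizing $q$ on one chain.}

For an infinite set $W\subseteq\{10^k:k\ge1\}$, let $K$ be the linear order $\sum_{n\in W}(\mathbb Q+n)$. By compactness, $S$ contains a node $t$ and pairwise disjoint intervals below $t$ that realize $q$ and are ordered like $K\times2$, lexicographically. For each $j\in K$, shrink the segment with index $(j,0)$. Call the result $M_W$, and write $m$ for $m_{\{q\}}$.

The convex hull $H_j$ of the intervals $(j,0)$ and $(j,1)$ is a mark. Let $e(x,y)$ be the number of $j$ with $H_j\subseteq[x,y]$. At most two other $H_j$ meet $[x,y]$, so ($*$) gives
\[
e(x,y)\le m(x,y)\le 2e(x,y)+5.
\]

We first show that one $L_1(T)$-formula defines $m(x,y)=\infty$ in all the models $M_W$. Call an interval \emph{dense} if it has $m\ge8$ and no subinterval has $m=8$. An interval with $8\le m<\infty$ is not dense, as we see by taking the hull of the first eight marks in a largest disjoint family. So an interval with a dense subinterval has $m=\infty$. Conversely, if $m(x,y)=\infty$, then $[x,y]$ contains $H_j$ and $H_{j'}$ for two indices in the same copy of $\mathbb Q$. Their hull is dense, because any subinterval with $m\ge8$ has $e\ge2$ and hence $e=\infty$.

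For $n=10^k$, let $\sigma_n$ say that there are $x<y<z$ such that
\begin{itemize}
\item $n\le m(x,y)<\infty$ and $m(y,z)=\infty$, and
\item whenever $x'\le x$, $y'\ge y$ and $m(x',y')<\infty$, we have $m(x',y')\le2n+5$.
\end{itemize}
If $n\in W$, then $M_W\models\sigma_n$: let $[x,y]$ be the hull of the $H_j$ for $j$ in the finite summand of size $n$, and let $z=t$.

Conversely, suppose that $x,y,z$ witness $\sigma_n$. Then $y\le t$, since $m(y,z)=\infty$. Also $2<(n-5)/2\le e(x,y)<\infty$, so the indices counted by $e(x,y)$ lie in one finite summand, of size $n'\in W$. Enlarging $[x,y]$ just enough to cover that summand shows that $n'\le2n+5$. As $n'\ge(n-5)/2$ and both $n$ and $n'$ are powers of ten, $n'=n$. Thus $M_W\models\sigma_n$ if and only if $n\in W$.

\medskip\noindent
\emph{Case 2: Otherwise.}

By Ramsey's theorem and compactness, $S$ has a ladder $I_0,I_1,\dots$ that is increasing or decreasing and lies below a node $t$. Let $q_n$ be the type of the endpoints of $I_n$, and let $G_n$ be the convex hull of $\bigcup_{i\ge n}I_i$. A given wide type is not realized in $G_n$ for large $n$, since otherwise it would have infinitely many disjoint realizations below $t$. After passing to a subsequence, we may assume that $G_n$ contains no realization of $q_i$ for $i<n$.

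For $W\subseteq\omega$, obtain $M_W$ by shrinking the segments of the $I_{2i}$ with $i\in W$. Let $Q_n=\{q_i:i<2n\}$, and let $f_W(n)$ be the supremum of $m_{Q_n}$ on $M_W$. The $L_1(T)$-theory of $M_W$ determines $f_W$. We have
\[
|W\cap n|\le f_W(n)\le 2|W\cap n|+3.
\]
For the first inequality, the hull of $I_{2i}\cup I_{2i+1}$ is a $Q_n$-mark for each $i\in W\cap n$. The second follows from ($*$). There are $2|W\cap n|$ seams outside $G_{2n}$. No $Q_n$-mark is contained in the convex set $G_{2n}$, so at most two disjoint marks below $t$ can meet it.

The sets $W=\{\lfloor k^r\rfloor:k<\omega\}$, for real $r>1$, therefore give pairwise distinct functions $f_W$.
\end{proof}

\subsection{Splitting at a node}

We next change $S$ at a single node. First we check that $L_1(T)$ can describe the cones there.

\begin{lemma}\label{relativize}
Let $v\in S$ and $s\in\Theta(v)$, and let $\sigma$ be an $L_1(s)$-sentence. There is an $L_1(T)$-formula in $w,x$ saying that $w$ realizes $\tp(v)$, that $x>w$, and that the cone at $w$ containing $x$ satisfies $s$ and $\sigma$.
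\end{lemma}

\begin{proof}
Let $p(\bar y)$ be a complete type of $s$. Consider the tuples $(w,\bar y)$ such that $w$ realizes $\tp(v)$ and $\bar y$ realizes $p$ in a cone at $w$. They all have the same type $p^*$. To see this, embed the models into $S$ and move $w$ to $v$ by an automorphism. The cones containing the two tuples are saturated, so some isomorphism between them matches the tuples. It extends to an automorphism of $S$ fixing $v$, which exchanges the cones if they are distinct.

Now fix an isolated $1$-type $p_0$ of $s$. A cone at a realization $w$ of $\tp(v)$ has theory $s$ exactly when it contains some $y$ with $p_0^*(w,y)$. To express $\sigma$, relativize its quantifiers to the cone and replace each type $p$ by $p^*$.
\end{proof}

\begin{lemma}\label{node}
Let $v\in S$. In each of the following cases, $T$ has $2^{\aleph_0}$ pairwise $L_1(T)$-inequivalent countable models.
\begin{enumerate}
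\item $\Theta(v)$ has infinitely many non-isolated members.
\item $\Theta(v)$ has infinitely many non-categorical members.
\item Infinitely many cones at $v$ have the same theory $s$, and $s$ has infinitely many pairwise $L_1(s)$-inequivalent countable models.
\end{enumerate}
Moreover, if $v$ is a hub, then $T$ has infinitely many pairwise $L_1(T)$-inequivalent countable models.
\end{lemma}

\begin{proof}
We use two operations, each of which makes $v$ definable in $L_1(T)$.

\emph{Deleting.} Remove some cones at $v$ whose theories are not isolated. The result $M$ is an elementary submodel of $S$. Indeed, $\Theta(v)$ is countable and compact, so every neighborhood of a non-isolated point contains infinitely many isolated points. Thus, for a given finite sublanguage and quantifier rank, any equivalence class of cones that loses a member keeps infinitely many. So the new star at $v$ is elementary in the old one, and Lemma \ref{replace}(2) applies.

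Suppose that exactly $k<\omega$ cones with a non-isolated theory $s$ remain at $v$. Every other realization of $\tp(v)$ in $M$ still has infinitely many cones with theory $s$. So $v$ is the only one that has exactly $k$.

\emph{Shrinking.} Shrink some cones at $v$ to get $M\preceq S$. Suppose that an $L_1(T)$-definable property $\varphi$ of cones holds of no saturated cone, but holds of two of the shrunken cones. Then $v$ is the least node having two distinct cones that each include a cone with property $\varphi$. Indeed, a cone of $M$ that misses all the shrunken cones is a cone of $S$, and so is saturated. Any node as described is therefore the meet of two points above $v$.

For (1), take distinct non-isolated $s_n\in\Theta(v)$. Given $W\subseteq\omega$ with $0\in W$, delete all cones at $v$ whose theory is some $s_n$ with $n\in W$. One formula defines $v$ in all these models, and Lemma \ref{relativize} lets us read $W$ from the $L_1(T)$-theory.

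In (2) and (3) we can find distinct cones $C_n$ at $v$, elementary submodels $C_n'\preceq C_n$ and $L_1(T)$-definable properties $\varphi_n$ such that $\varphi_n$ holds of $C_n'$, of no $C_i'$ with $i\ne n$, and of no saturated cone. In (2), take cones with distinct non-categorical theories $s_n$, let $C_n'$ be atomic, and let $\varphi_n$ say that the cone satisfies $s_n$ and omits a fixed non-isolated type. In (3), the $L_1(s)$-sentences modulo $s$ form an infinite Boolean algebra, so infinitely many of them are satisfiable and pairwise inconsistent. Discard the one true in the saturated model, if there is one, and take countable models of the others. Given $W\subseteq\omega$ with $0,1\in W$, shrink $C_n$ to $C_n'$ for $n\in W$. Then $\varphi_0\vee\varphi_1$ lets us define $v$, and $n\in W$ exactly when a cone at $v$ satisfies $\varphi_n$.

Finally, suppose that $v$ is a hub and that (1) and (2) fail. Then infinitely many cones at $v$ have the same flexible theory $s$. For $k\ge2$, delete all but $k$ of them if $s$ is not isolated, and otherwise shrink exactly $k$ of them to the atomic model. As above, $k$ can be read from the $L_1(T)$-theory.
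\end{proof}

\begin{proof}[Proof of Theorem \ref{count}(1)]
By Lemmas \ref{ladder} and \ref{node}, we may assume that there is no ladder, that each $\Theta(v)$ has finitely many flexible members, and that $S$ has infinitely many hubs. Apply Lemma \ref{ultra} to a nonprincipal ultrafilter containing the set of hubs.

Suppose that it contains all neighborhoods of a cut. Then a reduced neighborhood $X$ contains a hub $h$, and $h$ lies outside some smaller neighborhood $X'$. The set $X\setminus X'$ is a finite union of categorical pieces, one of which contains a star at $h$. This contradicts Lemma \ref{stars}.

So the ultrafilter contains all stars at some node $v$, and infinitely many cones at $v$ contain hubs. These cones are not categorical, so infinitely many of them have the same theory $s$. By the last assertion of Lemma \ref{node}, applied to $s$, we are in case (3) of that lemma.
\end{proof}

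\section{Atomic and Saturated Pieces}

We turn to the structure of the models when splitting fails. The next lemma is the main step.

\begin{lemma}\label{local}
Suppose that no model of $T$ has a ladder. Then every cut of a countable model $M$ has a neighborhood that is atomic or saturated.
\end{lemma}

\begin{proof}
We begin with an observation.
\begin{itemize}
\item[($\dagger$)] If $c<c'$ have the same type, then $\Mon(c,c')$ is categorical.
\end{itemize}
Otherwise, if $g$ is an automorphism taking $c$ to $c'$, the intervals $[g^{2n}c,g^{2n+1}c]$ form a ladder.

Let $X$ be a reduced neighborhood of the cut $(I,J)$, and suppose that it is not saturated. Then $M$ omits a $1$-type over a finite set $B$ that concentrates on $X$. Choose a smaller neighborhood $X'$ missing $B$, and extend the type to the parameters of $X'$. It cannot concentrate on $X\setminus X'$, which is a finite union of categorical, hence saturated, pieces. So it concentrates on $X'$, and by Lemma \ref{pieces}(1) it is implied by its restriction to the parameters of $X'$.

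Replacing $X$ by $X'$, we may therefore assume that $M$ omits a type $p\in S_1(E)$ concentrating on $X$, where $E$ is the set of parameters of $X$. Write $X=M(a_0,b_0)$, or $X=M_{\ge a_0}$ if $J=\emptyset$. We will show that $X$ is atomic.

For the same reason as above, every realization $y\in\Mon$ of $p$ lies in $(X')^\Mon$ for every smaller neighborhood $X'$. Put $y^\circ=y\wedge b_0$, or $y^\circ=y$ if $J=\emptyset$. Then
\[
I<y^\circ<J\qquad\text{for every realization $y$ of $p$.}
\]
Fix one realization $y$. The elements of $M$ below $y^\circ$ are exactly those of $I$. When $J\neq\emptyset$, the elements of $M$ in $[y^\circ,b_0]$ are exactly those of $J$.

We claim that each $w\in X$ belongs to a thin $E$-definable subset of $M$. The set $X$ is the union of
\[
L=\{u\in X:u\not\ge a\text{ for some }a\in I\}
\quad\text{and}\quad
R=\{u\in X:u\wedge b_0\in J\},
\]
where $R=\emptyset$ if $J=\emptyset$.

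\medskip\noindent
\emph{Case 1: $w\in L$.} Choose $a\in I$ with $w\not\ge a$. Then $a>a_0$, so $I$ has no maximum. The displayed inequality holds for all realizations of $p$, so every conjugate of $a$ over $E$ is below $y^\circ$. By compactness, some $\theta(x)\in\tp(a/E)$ implies $x<y^\circ$. For any such $\theta$ we have $\theta(M)\subseteq I$. So the $E$-definable set
\[
D_\theta=\{u\in X:\exists x\,(\theta(x)\ \&\ u\not\ge x)\}
\]
contains $w$ and is contained in $L$.

If $\theta(M)$ is bounded in $I$ for some such $\theta$, then $D_\theta$ misses a smaller neighborhood and is thin. If not, every formula in $\tp(a/E)$ has solutions cofinal in $I$, so $a$ has a conjugate $a'\in\Mon$ above all of $I$. By ($\dagger$), $\Mon(a,a')$ is categorical. The part of $L$ outside this segment misses a smaller neighborhood. So $L$ is thin, and hence so is $D_\theta$.

\medskip\noindent
\emph{Case 2: $w\in R$.} Since $w\wedge b_0<b_0$, the set $J$ has no minimum. Choose $b\in J$ below $w\wedge b_0$. As before, some $\theta(x)\in\tp(b/E)$ implies $y^\circ<x<b_0$. For any such $\theta$ we have $\theta(M)\subseteq J$, and
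\[
D_\theta=\{u\in X:\exists x\,(\theta(x)\ \&\ x<u\wedge b_0)\}
\]
contains $w$ and is contained in $R$.

If some such $\theta(M)$ is bounded below in $J$, then $D_\theta$ misses a smaller neighborhood and is thin. If not, $b$ has a conjugate $b'$ below all of $J$. Then $R$ is covered by the categorical segment $\Mon(b',b)$ and the thin set $X\setminus M(a_0,b)$. Again $D_\theta$ is thin.

\medskip
This proves the claim. Now let $\bar w$ be an $n$-tuple from $X$. By the claim, it lies in a thin $E$-definable set $D\subseteq M$. By Lemma \ref{pieces}(3), $D^n$ realizes only finitely many types over $E$. These are dense among the types containing the formula that defines $D^n$, so there are no others, and each of them is isolated. Hence $X$ is atomic.
\end{proof}

If $T$ is tame, its hubs form a finite invariant set, so they belong to every $M\preceq S$.

\begin{theorem}\label{decompose}
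Let $T$ be tame and let $M\preceq S$. There is a frame $A\subseteq M$ containing the hubs such that every $A$-piece, other than the stars at hubs, is atomic or saturated. Each cone in one of those stars has a tame theory without hubs.
\end{theorem}

\begin{proof}
Let $A_0$ be the least frame containing the hubs. Let $Y$ be the union of the $A_0$-pieces that are not stars at hubs. An ultrafilter containing $Y$ cannot contain all stars at a hub. By Lemmas \ref{ultra}, \ref{stars} and \ref{local}, it contains an atomic or saturated piece. By compactness of the space of ultrafilters, finitely many such pieces cover $Y$.

Let $A'\supseteq A_0$ be a frame containing their parameters. By Lemma \ref{pieces}(2), every $A'$-piece inside $Y$ is atomic or saturated. The set $Y\cup A_0$ is downward closed, so $A=A'\cap(Y\cup A_0)$ is a frame. Its pieces are the $A'$-pieces inside $Y$ and the $A_0$-stars at hubs.

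A cone in one of these stars is elementary in a cone of $S$ that contains no hub. Such a cone inherits the other conditions of tameness from $S$.
\end{proof}

\section{Martin's Conjecture for Colored Trees}

It remains to prove Theorem \ref{count}(2), so let $T$ be tame. We first explain how Theorem \ref{decompose} will be used. We then treat theories without hubs, and apply that case to the cones at the hubs of a general theory.

\subsection{Descriptions of models}

Given $M$ and $A$ as in Theorem \ref{decompose}, a \emph{description} of $(M,A)$ consists of the following data:
\begin{itemize}
\item the type of an enumeration of $A$;
\item for each $A$-piece other than a star at a hub, a true statement that it is atomic or that it is saturated;
\item for each star at a hub, the number of its cones of each isomorphism type.
\end{itemize}
The type of $A$ determines the theories of the pieces and the order relations between them. Countable atomic models and countable saturated models are unique. So by Lemma \ref{replace}(3), a description determines $M$ up to isomorphism.

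The first two items are expressed by sets of $L_1(T)$-formulas about $A$. A piece is atomic when it omits every non-isolated type over $A$ that concentrates on it. It is saturated when
\[
\forall\bar y\,\big(p(A,\bar y)\to\exists z\,q(A,\bar y,z)\big)
\]
holds for all complete types $p\subseteq q$ over $A$ that concentrate on it.

A sentence of $L_1(T)$ cannot assert that some tuple satisfies infinitely many of these formulas. We get around this with the following standard consequence of the omitting types theorem \cite{Kei71}. \emph{If a complete theory in a countable fragment $F$ has only countably many $F$-types realized in its models, then it has a countable model that embeds $F$-elementarily into all of them.}

\begin{lemma}\label{prime}
Suppose that $T$ has only countably many countable models, and that every description is expressed by a set of $L_1(T)$-formulas about $A$. Then $L_1(T)$-equivalent countable models of $T$ are isomorphic.
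\end{lemma}

\begin{proof}
The fragment $L_1(T)$ is countable, and only countably many $L_1(T)$-types are realized in models of $T$. So, given equivalent countable models $M$ and $M'$, some countable $N$ embeds $L_1(T)$-elementarily into both. Take a description of $(N,A)$. It remains true of the images of $A$ in $M$ and in $M'$. Hence $M\cong N\cong M'$.
\end{proof}

\subsection{Case 1: There are no hubs}

Here the third item of a description is empty. Since $T$ is small, there are countably many descriptions, and Lemma \ref{prime} applies. So $L_1(T)$-equivalent countable models are isomorphic. We still have to improve the count.

\begin{lemma}\label{finite}
A tame theory without hubs has finitely many countable models.
\end{lemma}

\begin{proof}
Let $M$ be the prime model. It suffices to count the countable $N\succeq M$ up to isomorphism.

By Lemmas \ref{stars}, \ref{ultra} and \ref{reduced} and compactness, $M$ is the union of a thin set and reduced neighborhoods $X_1,\dots,X_k$ of some cuts. Take $k$ least. We may replace any $X_i$ by a smaller neighborhood, since the difference is thin. By minimality, $X_j$ contains no neighborhood of the $i$th cut when $j\ne i$, so it misses one. We may thus assume that the $X_i$ are disjoint. The rest of $M$ is then a finite disjoint union of categorical pieces. By Lemma \ref{replace}(3), it is enough to fix one $X=X_i$, with cut $(I,J)$, and show that there are finitely many possibilities for $X^N$.

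Let $Z_N$ be the intersection of the sets $(X')^N$, as $X'$ ranges over the neighborhoods of the cut in $M$.

\medskip\noindent
\emph{Step 1: As $N$ varies, the $n$-tuples from $Z_N$ realize only finitely many types over $M$.}

Write $M[a,b)=M_{\ge a}\setminus M_{\ge b}$, a block with spine $[a,b)$. For such blocks, $P+P'$ is formed by placing $P'$ above the spine of $P$, with the union of the two spines as its spine. Infinite sums are formed in the same way.

Suppose that $I$ has no maximum. By Ramsey's theorem and diagonalization, there is an increasing cofinal sequence $(a_m)$ in $I$ such that the theories of $M[a_m,a_l)$ converge to a theory $e$ as $m<l$ tend to infinity. By compactness, $\Mon$ has nodes $c_0<c_1<\cdots$ with each $\Mon[c_i,c_{i+1})$ a model of $e$. There is no ladder, so some $\Mon(c_{3i},c_{3i+2})$ is categorical. It contains $\Mon[c_{3i+1},c_{3i+2})$, so $e$ is categorical. Let $P$ be its countable model. Lemma \ref{replace}(1) gives $P+P\equiv P$, and so $P+P\cong P$.

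It follows that the sum $P\cdot\omega$ is categorical. Any tuple lies in finitely many initial summands, whose sum is isomorphic to $P$. So an automorphism moves the tuple into the first summand, where there are finitely many orbits.

If $J$ is nonempty and has no minimum, we get in the same way a decreasing coinitial sequence $(b_m)$ and a categorical sum $P'\cdot\omega^*$. If $I$ has a maximum or $J$ has a minimum, we let the corresponding sequence be constant with that value. Let $V=P\cdot\omega+P'\cdot\omega^*$, leaving out a summand that has not been defined, and forgetting the spine if $J=\emptyset$. Then $V$ is categorical.

Let $Y_m$ be $M(a_m,b_m)$ if $I$ has a maximum, $M_{\ge a_m}$ with empty spine if $J=\emptyset$, and $M[a_m,b_m)$ otherwise. It is the sum of the blocks $M[a_l,a_{l+1})$ and $M[b_{l+1},b_l)$ for $l\ge m$. By Lemma \ref{replace}(1), the theories of the $Y_m$ converge to that of $V$. Also $Z_N=\bigcap_m Y_m^N$.

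Fix a nonprincipal ultrafilter on $\omega$. For a tuple $\bar z$ from $Z_N$, the limit of its types in the structures $Y_m^N$ is one of the finitely many $n$-types of $V$. This limit determines $\tp(\bar z/M)$. Indeed, the parameters of a formula $\varphi$ over $M$ lie outside $Y_m$ for large $m$. By Lemma \ref{replace}(1), $\varphi$ is then equivalent on $Y_m$ to a formula of the structure $Y_m$ whose quantifier rank and finite sublanguage do not depend on $m$. There are finitely many such formulas up to equivalence, and the equivalence persists in every $N\succeq M$. This completes Step 1.

\medskip\noindent
\emph{Step 2: Finitely much information determines $X^N$.}

If $Z_N=\emptyset$, then $(I,J)$ generates a cut of $N$. By Lemma \ref{local}, the sets $(X')^N$ are atomic for all sufficiently small neighborhoods $X'$ in $M$, or saturated for all of them. Record which.

Otherwise choose $z\in Z_N$, taking it below $J$ if $J\ne\emptyset$. Apply Lemma \ref{local} to the cut of $N$ that separates the downward closure of $I$ from the other predecessors of $z$. We get $z_1\le z$ in $Z_N$ such that $N(a,z_1)$ is atomic for all large $a\in I$, or saturated for all large $a\in I$. If $J\ne\emptyset$, we similarly get $z_2\in Z_N$ with $z\le z_2<J$ such that the same holds of $N(z_2,b)$ for all small $b\in J$. Record the type of the $z_i$ over $M$ and which alternatives hold. By Step 1, there are finitely many possible records.

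Suppose that $N$ and $N'$ have the same record, and choose $a$ and $b$ that work for both. Then $X^N$ is the disjoint union of the recorded pieces, finitely many pieces outside a smaller neighborhood, and finitely many pieces inside $Z_N$ with parameters among the $z_i$ and $M$. Those of the second kind are categorical because $X$ is reduced, and those of the third kind are categorical by Step 1. The corresponding pieces of $N'$ have the same theories and the same order relations between them. So corresponding pieces are isomorphic, and $X^N\cong X^{N'}$.
\end{proof}

\subsection{Case 2: There is a hub}

\begin{proof}[Proof of Theorem \ref{count}(2)]
By the previous subsection, we may assume that there is a hub. Let $M$ and $A$ be as in Theorem \ref{decompose}, and consider the $A$-star at a hub $v$. Let $s$ be the theory of a cone in the corresponding star of $S$. It is tame and has no hubs. By Case 1, it has finitely many countable models, and they are pairwise $L_1(s)$-inequivalent. So each of them is singled out among the models of $s$ by one $L_1(s)$-sentence. By Lemma \ref{relativize}, the statement that the star has at least $k$ cones of a given isomorphism type is an $L_1(T)$-formula about $A$. Hence every description is expressed by a set of $L_1(T)$-formulas.

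Next we count descriptions. If $s$ is not flexible, it has one countable model and is isolated in $\Theta(v)$ by a sentence. So $\tp(A)$ determines how many cones of the star have theory $s$. There are finitely many flexible theories at $v$, and those occurring in the star have finitely many models each. There are also finitely many hubs. Once $\tp(A)$ is fixed, the third item of a description thus amounts to finitely many numbers in $\omega+1$. So $T$ has countably many countable models.

Lemma \ref{prime} now shows that $L_1(T)$-equivalent countable models are isomorphic. By the last assertion of Lemma \ref{node}, there are infinitely many of them.
\end{proof}

This completes the proofs of Theorems \ref{count} and \ref{main}. We finish by counting the quantifiers in a description.

\begin{proof}[Proof of Corollary \ref{scott}]
By Theorem \ref{count}, the theory is tame. A complete type is $\Pii_\omega$. Saying that a piece is atomic is therefore $\Pii_{\omega+1}$, and saying that it is saturated is $\Pii_{\omega+2}$. Quantifying over $A$, we get a $\Sii_{\omega+3}$ Scott sentence for each model of a tame theory without hubs.

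In general, it follows that having at least $k$ cones of a given isomorphism type in a star at a hub is $\Sii_{\omega+3}$. The third item of a description is a countable conjunction of such statements and their negations, so a whole description is $\Pii_{\omega+4}$. The assertion that some tuple satisfies it is a $\Sii_{\omega+5}$ Scott sentence.
\end{proof}

\end{document}
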